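\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{amsthm,bm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bnu}{\bm{\nu}}

\begin{document}

\title{Exact doubly localized rogue waves of arbitrary height in the
Gross-Pitaevskii equation with a Lee-Huang-Yang correction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the one-dimensional extended Gross-Pitaevskii equation (eGPE) of quantum droplets has exact rogue waves (RWs) localized in both space and time. So far its RWs were known only numerically, as doubly periodic approximations or transient events. The solutions constructed here are smooth, and their density tends to a constant $\rho_0$ as $|x|+|t|\to\infty$. They reach any height and exist for every $\rho_0>0$, including modulationally stable backgrounds. Two families are obtained. The first consists of single brief peaks on an otherwise almost undisturbed background. The second approximates, after a dilation, any prescribed localized density pattern uniformly on the whole space-time plane. The proof exploits a fifth-order resonance between fast wave packets, which is supplied by the Lee-Huang-Yang term and is absent from the cubic equation. These packets remain as a weak short-wave tail, so the construction gives neither finite energy nor a rate of decay.
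\end{abstract}

\maketitle

\section{Introduction}

Rogue waves (RWs) are large excitations that rise from a uniform background and then return to it. Their prototype is the Peregrine soliton (PS) of the focusing cubic nonlinear Schr\"odinger (NLS) equation~\cite{Peregrine}, the first member of a hierarchy of rational solutions~\cite{AAS}. It has been observed in optical fibers~\cite{Kibler}, water tanks~\cite{Chabchoub} and Bose-Einstein condensates~\cite{Romero}; see the recent review~\cite{Review}.

These exact solutions rest on integrability, and much less is known without it. Fixed point computations on periodic space-time domains suggest that RWs survive non-integrable perturbations~\cite{Ward}. Rigorous comparisons with integrable NLS dynamics~\cite{Hennig}, including the PS~\cite{Schneider}, concern small amplitudes and finite times. Dispersive focusing produces arbitrarily high peaks at a prescribed point~\cite{Bona}, but it does not bring the solution back to the background as $t\to\pm\infty$. Doubly localized solutions have recently been obtained variationally for semilinear wave equations with space- and time-dependent coefficients, on a zero background~\cite{Henninger}. That method needs a spectral gap, which a condensate background does not have.

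A non-integrable setting of current interest is that of quantum droplets~\cite{Petrov,Cabrera,Semeghini}. In one dimension (1D) they are described by an extended Gross-Pitaevskii equation (eGPE), in which mean-field repulsion competes with an attractive Lee-Huang-Yang (LHY) term~\cite{PA}. The work closest to ours is that of Chandramouli \emph{et al.}~\cite{Source}, who computed two families of eGPE RWs and generated related waveforms in dynamical simulations. As they point out, their fixed points are periodic in space and time and serve as approximations to a localized limit. To our knowledge, it has remained open whether the eGPE has any nontrivial solution that returns to the background in all space-time directions.

Here we prove that it does, on every background and with any peak height. The main obstacle is the radiation left by a peak, which has to be controlled for infinite times, in general in the presence of modulational instability (MI). We remove it with weak, fast wave packets that arrive from large distances. The packets are part of the solution, and no external force is applied. Each of them is in turn removed by weaker and faster ones.

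Several ingredients have precedents. Canceling a residual by a sequence of ever faster oscillations is the idea of Nash's iteration~\cite{Nash,DS}. Christ used a scheme of this kind to construct rough generalized solutions of the periodic cubic NLS~\cite{Christ}. Rapidly switched controls and the relaxation seminorm come from control theory, see Ref.~\cite{Sarychev}. Our description of the packets follows nonlinear geometric optics~\cite{JMR,CDS}, and the use of distant data to prescribe local Schr\"odinger dynamics appears in Ref.~\cite{Enciso}. What we add is the LHY resonance, together with an iteration that converges to a smooth solution and controls it on the entire plane.

Section~\ref{model} introduces the model and the resonance. Section~\ref{existence} states the results and reduces them to the construction of approximate solutions, which is done in Sec.~\ref{generation} for two generation mechanisms. Section~\ref{conclusions} discusses limitations and open questions. Appendices~\ref{appA}--\ref{appC} contain the estimates behind the iteration.

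\section{Extended model \& its averaging}\label{model}

The dimensionless 1D eGPE of a symmetric bosonic mixture is~\cite{PA,Source}
\begin{equation}\label{egpe}
i\psi_t+\tfrac12\psi_{xx}-|\psi|^2\psi+|\psi|\psi=0 .
\end{equation}
A background of density $\rho_0=a^2$, $a>0$, has chemical potential $\mu_0=a^2-a$ and undergoes MI if $\rho_0<1/4$. Setting $\psi=\phi\, e^{-i\mu_0t}$ gives
\begin{equation}\label{eq}
P\phi+G(\phi)=0,\qquad P=i\partial_t+\tfrac12\partial_x^2,\qquad G(z)=(\mu_0+|z|-|z|^2)z,
\end{equation}
with $G(a)=0$. We write $S(t)=e^{it\partial_x^2/2}$ for the free flow and $\mathcal S$ for the Schwartz class. The $H^s$ norm is $\|\cdot\|_s$, and $H^\infty=\bigcap_sH^s$. The Wiener norm of $h=\int\hat h(\xi)e^{i\xi x}d\xi$ is $\|h\|_W=\int|\hat h|$. We fix a smooth even cutoff $0\le\chi\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$.

Our solutions will take values in a closed annulus $\mathcal A\subset\mathbb C\setminus\{0\}$, centered at the origin and containing $a$. We may therefore multiply $G$ by a radial cutoff equal to $1$ near $\mathcal A$, and treat it as smooth and compactly supported.

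The packets have wavenumbers close to $\lambda k_j$, $\lambda\gg1$, where
\begin{equation}\label{res}
\bk=(1+\sqrt3,\,1-\sqrt3,\,4),\quad \bnu=(2,2,-1),\qquad
\sum_j\nu_jk_j=\sum_j\nu_jk_j^2=0,\quad\sum_j\nu_j=3 .
\end{equation}
Their harmonic $\bnu$ is thus slow. For a general harmonic $\bn\in\Z^3$, put $p_1=n_1+n_2+4n_3$ and $p_2=n_1-n_2$. These integers determine $\bn$ modulo $\bnu$, and $\bn\cdot\bk=p_1+\sqrt3p_2$ vanishes only for $\bn\in\Z\bnu$. The detuning is
\[
\Delta_\bn=(\bn\cdot\bk)^2-\sum_jn_jk_j^2=p_1^2+3p_2^2-4p_1+2\sqrt3\,p_2(p_1-1).
\]
It vanishes exactly for $(p_1,p_2)=(0,0),(1,\pm1),(4,0)$. Otherwise its product with its algebraic conjugate is a nonzero integer. With $\be_j$ the unit vectors, this gives
\begin{equation}\label{dioph}
|\Delta_\bn|\ge c|\bn|^{-2}\quad\text{unless}\quad \bn\in\{0,\be_1,\be_2,\be_3\}+\Z\bnu .
\end{equation}

Let $H(z)$ be smooth and equal to $z$ times a real function of $|z|$. For $\bb\in\R^3$ expand
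\begin{equation}\label{Gamma}
H\Big(z+\sum_jb_je^{i\theta_j}\Big)=\sum_{\bn\in\Z^3}\Gamma_\bn(z,\bb)e^{i\bn\cdot\theta}.
\end{equation}
The $\Gamma_\bn$ and their derivatives decay faster than any power of $|\bn|$. They are real for real $z$, vanish if $b_j=0$ and $n_j\neq0$, and satisfy $\Gamma_\bn(e^{i\alpha}z,\bb)=e^{i(1-\sum n_j)\alpha}\Gamma_\bn(z,\bb)$. The frequency shifts
\[
\omega_0(\bb)=\Gamma_0(a,\bb)/a,\qquad \omega_j(\bb)=\Gamma_{\be_j}(a,\bb)/b_j
\]
are therefore real and smooth. A scalar argument $\eta$ will stand for $\bb=(\eta,\eta,\eta)$.

Now take $H=G$. Packets of amplitude $\eta$ have two slow effects. First, up to a uniform phase rotation, they replace $G$ by
\begin{equation}
G_\eta(z)=\Gamma_0(z,\eta)-\omega_0(\eta)z,\qquad G_\eta(a)=0,\quad G_0=G .
\end{equation}
Second, they exert a resonant force. Taylor's formula gives, for real positive $z$ near $\mathcal A$,
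\begin{equation}\label{LHY}
\Gamma_{\bnu}=\frac{\eta^5}{4}\partial_z^4\partial_{\bar z}G+O(\eta^6)=\frac{9\eta^5}{128z^3}+O(\eta^6),\qquad
\Gamma_{-\bnu}=\frac{\eta^5}{4}\partial_z\partial_{\bar z}^4G+O(\eta^6)=-\frac{45\eta^5}{128z^3}+O(\eta^6).
\end{equation}
Only the LHY term $z^{3/2}\bar z^{1/2}$ contributes. Since $9\ne45$, the real-linear map $h\mapsto\Gamma_{\bnu}h+\Gamma_{-\bnu}\bar h$ is invertible for all $z$ near $\mathcal A$ and all $0<\eta\le\eta_*$, if $\eta_*$ is small. We call its inverse $Q_\eta(z)$ and extend it from $\mathcal A$ to $\mathbb C$ by a radial cutoff. As $\eta^{-5}\Gamma_{\pm\bnu}$ is smooth up to $\eta=0$,
\begin{equation}\label{Q}
\|Q_\eta\|_{C^p}\le C_p\eta^{-5},\qquad Q_\eta(e^{i\alpha}z)\,e^{i\alpha}R=e^{3i\alpha}Q_\eta(z)R .
\end{equation}

\section{Existence of doubly localized RWs}\label{existence}

We call a smooth solution $\phi$ of Eq.~\eqref{eq} on $\R^2$ \emph{doubly localized} if there is a real Lipschitz function $\vartheta$ such that
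\begin{equation}\label{loc}
e^{-i\vartheta}\phi\to a\quad\text{and}\quad\nabla\vartheta\to0\qquad\text{as }|x|+|t|\to\infty .
\end{equation}
Thus $|\psi|^2\to\rho_0$ uniformly in all directions. On any distant window of fixed size, $\psi$ is close to the background wave multiplied by a constant phase.

\begin{theorem}\label{main}
Let $\rho_0=a^2>0$ and $\epsilon>0$.

(a) Let $g\in\mathcal S$ be such that $a+(S(t)g)(x)$ has no zeros in $\R^2$. For every sufficiently small $\sigma>0$ there is a doubly localized solution with
\[
\big|e^{-i\vartheta}\phi(x,t)-a-(S(t/\sigma^2)g)(x/\sigma)\big|<\epsilon\quad\text{on }\R^2 .
\]

(b) Let $r\ge0$ be any continuous function on $\R^2$ that tends to $a$ at infinity. For every sufficiently large $T$, and every $L$ sufficiently large depending on $T$, there is a doubly localized solution with
\[
\big|\,|\phi(x,t)|-r(x/L,t/T)\big|<\epsilon\quad\text{on }\R^2 .
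\]
\end{theorem}

\begin{corollary}\label{cor}
For all $\rho_0>0$, $A>1$ and $\epsilon>0$, the eGPE has a doubly localized solution such that $|\psi(0,0)|$ and $\sup|\psi|$ are within $\epsilon$ of $A\sqrt{\rho_0}$, while $\big||\psi|-\sqrt{\rho_0}\big|<\epsilon$ whenever $|x|+|t|\ge\epsilon$.
\end{corollary}

In part (b), $r$ may for instance be the modulus of the PS or of any higher-order NLS RW.

The proof makes an approximate solution exact on one pair of unit time intervals after another. The intervals $m\le|t|<m+1$ are treated by packets of amplitude
\[
\eta(t)=\eta_m=\eta_*m^{-1/25}.
\]
The averaging effect of these packets, of order $\eta^2$, is much larger than their force, of order $\eta^5$. It must therefore be built into the approximation in advance. For integers $N\ge100$ we set
\[
H_N(z,t)=G(z)\quad(|t|<N),\qquad H_N(z,t)=G_{\eta(t)}(z)\quad(|t|\ge N).
\]
Let $I_m=[m,m+1]$, $m\in\Z$. We call $u$ an \emph{approximant of order $N$} if it and its residual $R=Pu+H_N(u,t)$ satisfy:
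\begin{enumerate}
\item[(i)] $u-a\in C(\R;H^\infty)$ vanishes for large $|t|$, and $u(\cdot,0)-a\in\mathcal S$.
\item[(ii)] $R$ vanishes for $|t|<N$ and for large $|t|$, and extends continuously to each $I_m$ with values in $H^\infty$.
\item[(iii)] $\sup_{|t|>N}\|Q_{\eta(t)}(u)R\|_W<\frac12$.
\end{enumerate}
Condition (iii) says that the packets still to come are strong enough to cancel $R$. The following step is proved in Appendices~\ref{appB} and~\ref{appC}.

\begin{proposition}\label{step}
Let $u$ be an approximant of order $N$ with values in $\mathcal A$, let $\mathcal K\subset\R^2$ be compact, and let $\delta>0$. There are a compact set $Z$, with $Z\cap\mathcal K\subset\{N<|t|<N+1\}$, and an approximant $u'=e^{i\alpha}u+w+y$ of order $N+1$ such that:
\begin{enumerate}
\item[(1)] $y$ is continuous, tends to zero at infinity, and $|y|\le\delta$.
\item[(2)] $w$ is continuous, is supported in $Z$, and $|w|\le3\eta_N$.
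\item[(3)] $\alpha$ is real, Lipschitz and compactly supported, and $|\nabla\alpha|\le C_0\eta_N^2\mathbf 1_Z+\delta$, where $C_0$ depends only on $G$.
\item[(4)] On $\mathcal B_N=\{|x|\le N,\ |t|\le N/100\}$ one has $\alpha=0$ and $|\partial_x^p(u'-u)|\le\delta$ for $0\le p\le N$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{closing}
Let $u$ be an approximant of order $100$ such that the closed $7\eta_*$-neighborhood of its range lies in $\mathcal A$. Then there is a doubly localized solution with $|e^{-i\vartheta}\phi-u|\le7\eta_*$ on $\R^2$.
\end{proposition}

\begin{proof}
Start from $u_{100}=u$ and apply Proposition~\ref{step} repeatedly, with $\delta_N=2^{-N}\eta_*$ and $\mathcal K=\bigcup_{m<N}Z_m$. No point lies in three of the sets $Z_N$. Indeed, if the indices were $N_1<N_2<N_3$, then $|t|$ would belong to both $(N_2,N_2+1)$ and $(N_3,N_3+1)$. With $\vartheta_N=\sum_{m<N}\alpha_m$ we have
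\begin{equation}\label{series}
e^{-i\vartheta_N}u_N=u+\sum_{m<N}e^{-i\vartheta_{m+1}}(w_m+y_m).
\end{equation}
For any $M\ge100$, the sums over the indices constructed so far obey
\begin{equation}\label{tails}
\sum_{m\ge M}(|w_m|+|y_m|)\le6\eta_M+2\delta_M,\qquad
\sum_{m\ge M}|\nabla\alpha_m|\le2C_0\eta_M^2+2\delta_M .
\end{equation}
Hence $|e^{-i\vartheta_N}u_N-u|\le7\eta_*$. In particular $u_N$ takes values in $\mathcal A$, and the induction continues.

By (4), the sum $\vartheta=\sum_m\alpha_m$ is locally finite, and $u_N$ converges locally uniformly with all its $x$-derivatives to a function $\phi$. Since $u_N$ solves Eq.~\eqref{eq} for $|t|<N$, the limit solves it everywhere, and the equation then gives smoothness in $t$. The values of $\phi$ lie in $\mathcal A$, where $G$ was not modified. Finally, $u-a$, $w_m$, $y_m$ and $\nabla\alpha_m$ all tend to zero at infinity, and the tails \eqref{tails} tend to zero uniformly as $M\to\infty$. This proves \eqref{loc}.
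\end{proof}

\section{Dynamical generation of the RWs}\label{generation}

It remains to find approximants with a large peak. We measure errors on a time interval $I$ in the relaxation seminorm
\[
[E]_I=\sup_{t',t''\in I}\Big\|\int_{t'}^{t''}S(-t)E(t)\,dt\Big\|_s ,
\]
where $s\ge2$ is an integer and the integral is taken in tempered distributions.

Two settings will be used. In the first, $H^s$ is taken in the variable $x$ or in a dilation of it. In the second, ``lifted'' setting, functions depend on $(x,\theta_1,\theta_2)\in\R\times\mathbb T^2$, and we put $\theta_3=2\theta_1+2\theta_2$. The derivative $\partial_x$ in $P$ and $S$ then becomes $\partial_x+\lambda k_1\partial_{\theta_1}+\lambda k_2\partial_{\theta_2}$, and physical functions are recovered by the restriction $\theta_j=\lambda k_jx$. In both settings $S(t)$ is unitary on $H^s$. By the Cauchy-Schwarz inequality, the physical function obeys $\|h\|_\infty\le\|h\|_W\le C\|h\|_s$, with $C$ independent of the dilation and of $\lambda$.

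\begin{lemma}\label{correct}
Let $U$ satisfy (i), with space derivatives of order $\le s$ bounded by $B$. Suppose that $PU+H_N(U,t)=f+E$, where (ii) and (iii) hold with $(U,f)$ in place of $(u,R)$. Let $y_0\in\mathcal S$ and
\[
d=\|y_0\|_s+\sup_m(1+|m|)^{1/5}[E]_{I_m}.
\]
If $d$ is small enough, there is an approximant $U+y$ of order $N$ with $y(0)=y_0$ and $\sup_t\|y\|_s\le Cd$. The threshold and $C$ depend only on $G,s,N,\eta_*,B,\sup_t\|f\|_s$ and the margin in (iii).
\end{lemma}

The proof is in Appendix~\ref{appA}. In both cases below, we first choose $\mathcal A$ to contain the closure of the range of the target in its interior. We then take $\eta_*$ small compared with $\epsilon$ and with the distance from that range to $\partial\mathcal A$. We write $H=H_{100}$ and take $s=2$.

\subsection{Dispersive focusing}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
We work in the variable $x/\sigma$ and put $Y=S(t/\sigma^2)g$, where in this formula $S$ is the unscaled flow. All Sobolev norms of $Y$ are constant, and $Y$ and its space derivatives are $O(\min(1,\sigma|t|^{-1/2}))$. Since $Y\to0$ at infinity, the target $a+Y$ is bounded away from zero. Define
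\[
U=a+\chi(t/T)e^{i\zeta}Y,\qquad \zeta(t)=\int_0^t\partial_zH(a,t')\,dt'\in\R,\qquad T\ge200 .
\]
Then $|U-a-Y|\le C\min(|t|,1)|Y|\le C\sigma$. Moreover $PU+H(U,t)=f+E$, with
\[
f=iT^{-1}\chi'(t/T)e^{i\zeta}Y,\qquad E=\partial_{\bar z}H(a,t)\chi(t/T)e^{-i\zeta}\bar Y+E_2,
\]
where the quadratic remainder obeys $\|E_2\|_2\le C\|Y\|_{W^{1,\infty}}\|Y\|_2$. By \eqref{Q}, $\|Q_{\eta(t)}(U)f\|_W\le CT^{-4/5}$ uniformly in $\sigma$. We fix $T$ so that this is less than $1/4$.

Now let $\sigma\to0$. The dispersive bound gives $\int_{-T}^T\|E_2\|_2\,dt\to0$. Applying the backward free flow to $\bar Y$ gives, in Fourier space, $e^{it\xi^2/\sigma^2}\overline{\hat g(-\xi)}$. The first term of $E$ therefore tends to zero in each $[\,\cdot\,]_{I_m}$, by the Riemann-Lebesgue lemma and dominated convergence in $\xi$. Since $E=0$ for $|t|>T$, Lemma~\ref{correct} with $y_0=0$ yields an approximant $a+Y+o(1)$. Proposition~\ref{closing} completes the proof.
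\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that $\hat g\ge0$ and that $a+S(t)g$ has no zeros, as is true for $g=0$. Add $c\,e^{-x^2/2d^2}$ to $g$, with $0<c<a+g(0)$. The free evolution of the added term is bounded by $c$. As $d\to0$, it tends to zero uniformly outside any neighborhood of $(0,0)$. Near that point $|a+S(t)g|>c$, and elsewhere $|a+S(t)g|$ is bounded below. Hence no zero is created for small $d$.

We can thus multiply $a+g(0)$ by any factor in $(1,2)$, and finitely many steps give $a+g(0)=Aa$. Since $\hat g\ge0$, this is the maximum of $|a+S(t)g|$. Apply part (a) with $\epsilon/2$ and small $\sigma$.
\end{proof}

\subsection{Slow loading of a density pattern}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
After changing $r$ by less than $\epsilon/2$, we may assume that it is smooth and positive, equal to $a$ outside a compact set, and independent of time near $t=0$. We work in the variable $X=x/L$ and set
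\[
U=\tilde r\,e^{i\chi(t/T')\zeta},\qquad \tilde r=r(X,t/T),\qquad \zeta=\int_0^t\frac{H(\tilde r,t')}{\tilde r}\,dt'.
\]
Here $T'\gg T$, so that $\chi(t/T')=1$ wherever $\tilde r\neq a$. Then $U-a$ has compact support, and $PU+H(U,t)=f+E$ with
\[
f=i\frac{\tilde r_t}{\tilde r}\,U-\frac{\chi'(t/T')}{T'}\,\zeta\,U,\qquad E=\frac{U_{XX}}{2L^2}.
\]
For large $T$ we have $f=0$ on $|t|<100$. The first term of $f$ is supported in $|t|\le CT$, and $\zeta_X=O(T)$. Its image under $Q_{\eta(t)}(U)$ therefore has $L^2$ norm $O(T^{-4/5})$, and the $X$-derivative of that image has $L^2$ norm $O(T^{1/5})$. Carlson's inequality $\|h\|_W^2\le C\|h\|_{L^2}\|h'\|_{L^2}$ bounds its Wiener norm by $CT^{-3/10}$. The second term contributes at most $C(T)\,T'^{-4/5}$. Thus (iii) holds once $T$, and then $T'$, are large. Finally $E\to0$ as $L\to\infty$, so Lemma~\ref{correct} and Proposition~\ref{closing} apply.
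\end{proof}

\section{Conclusions and future perspectives}\label{conclusions}

We have shown that the 1D eGPE has smooth, exact RWs localized in space and time. They occur on every background and at every height, so MI is not needed for their existence. The form of the nonlinearity entered only through its smoothness away from zero and the inequality $|\partial_z^4\partial_{\bar z}G|\neq|\partial_z\partial_{\bar z}^4G|$ in Eq.~\eqref{LHY}. Both sides vanish for the cubic equation, and the LHY correction is what separates them.

The result has three limitations. First, the field returns to the background only up to the slowly varying phase in \eqref{loc}, and we obtain no rate. Second, the distant packets have small amplitudes but unbounded wavenumbers. Each $u_N$ is an exact finite-energy solution for $|t|<N$, but the energy of the limit is not controlled. The far tail also lies beyond the scales on which the eGPE describes a real mixture. Third, our peaks are either narrow or broad compared with the healing length. We do not prove the existence of the particular branches computed in Ref.~\cite{Source}.

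It would be interesting to decide whether doubly localized eGPE RWs of finite energy exist. Another direction is to verify (i)--(iii) by validated numerics for a waveform of the size of the healing length. Proposition~\ref{closing} would then turn it into an exact RW.

\appendix

\section{Correction of approximate solutions}\label{appA}

\begin{lemma}\label{stab}
Let $I$ be a bounded interval and $t_0\in I$. Suppose that $PU+F(U,x,t)=f+E$ on $I$. Assume that the space derivatives of $U$ of order $\le s$ are bounded by $B$. Assume the same for the derivatives of $F$ of order $\le s$ in $x$ and $\le s+1$ in $z$, on $|z|\le B+1$. If $d=\|y_0\|_s+[E]_I$ is small, there is a unique $y\in C(I;H^s)$ with
\[
P(U+y)+F(U+y,x,t)=f,\qquad y(t_0)=y_0,\qquad \sup_I\|y\|_s\le Cd .
\]
The threshold and $C$ depend only on $s$, $B$ and $|I|$.
\end{lemma}

\begin{proof}
The equation reads
\[
y(t)=S(t-t_0)y_0+i\int_{t_0}^tS(t-t')\big[E+F(U+y)-F(U)\big]dt' .
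\]
The free term and the term containing $E$ have total norm at most $d$. Since $s$ exceeds half the space dimension, the Sobolev product and composition estimates show that $y\mapsto F(U+y)-F(U)$ is Lipschitz on a small ball of $H^s$, with constant $C(s,B)$. Picard iteration and Gronwall's inequality give the claim.
\end{proof}

In our applications $U$ and $F$ are smooth in space, and $y_0$ and the Duhamel integral of $E$ lie in $H^\infty$. The usual persistence of regularity~\cite{Tao} then gives $y\in C(I;H^\infty)$. Similarly, commuting the equation with $x+it\partial_x$ shows that an approximant has $u-a\in\mathcal S$, uniformly for $|t|\le N$.

\begin{proof}[Proof of Lemma~\ref{correct}]
On $[-N,N]$, take $y$ from Lemma~\ref{stab} with $t_0=0$. On $I_m$ with $m\ge N$, apply that lemma with $t_0=m$. Use the initial value $y(N)$ if $m=N$ and zero otherwise, and call the result $y^{(m)}$. Set
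\[
y(t)=y^{(m)}(t)-(t-m)S(t-m-1)\,y^{(m)}(m+1),
\]
and proceed symmetrically for $t\le-N$. Then $y$ is continuous and vanishes for large $|t|$. The residual of $U+y$ is $f+\tilde f$, where $\tilde f=0$ for $|t|<N$ and, on $I_m$,
\[
\tilde f=-iS(t-m-1)\,y^{(m)}(m+1)+H_N(U+y,t)-H_N(U+y^{(m)},t).
\]
Hence $\|y\|_s+\|\tilde f\|_s\le Cd\,(1+|t|)^{-1/5}$. Since $\eta(t)^{-5}\le\eta_*^{-5}|t|^{1/5}$, Eq.~\eqref{Q} gives $\|Q_{\eta(t)}(U+y)(f+\tilde f)-Q_{\eta(t)}(U)f\|_s\le Cd$. This preserves (iii) for small $d$.
\end{proof}

\section{Cancellation of the residual by a swept resonance}\label{appB}

Let $u$ be as in Proposition~\ref{step}. Put $s=N+2$, $\eta=\eta_N$ and $I=\{N\le|t|\le N+1\}$. We will divide $I$ into finitely many \emph{slots} and choose three functions of time:
\begin{itemize}
\item a smooth amplitude $0\le b\le\eta$, vanishing outside $I$ and near the ends of all slots;
\item a phase $\beta$, constant on each slot;
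\item a wavenumber $\kappa$, mapping each slot affinely onto an interval $J$ with $0<|J|\le\frac1{10}\operatorname{dist}(J,0)$.
\end{itemize}
With $\Phi=\kappa(t)x+\beta(t)$, define
\begin{equation}\label{F}
F(z,x,t)=\sum_{\ell\in\Z}\Gamma_{\ell\bnu}(z,b(t))\,e^{i\ell\Phi}-\omega_0(b(t))\,z .
\end{equation}
From now on $\Gamma_\bn$, $\omega_0$ and $\omega_j$ refer to $H=H_{N+1}(\cdot,t)$, which equals $G$ for $|t|<N+1$. Outside $I$ we have $F=H$.

\begin{lemma}\label{sweep}
For a suitable choice of $b,\beta,\kappa$ there is a function $v$ satisfying (i), equal to $u$ for $|t|\le N$ and arbitrarily close to $u$ in $C(\R;H^s)$, such that $R_v=Pv+F(v,x,t)$ satisfies (ii) and (iii) with $(N+1,v,R_v)$ in place of $(N,u,R)$.
\end{lemma}

\begin{proof}
We treat $[N,N+1]$; the other half of $I$ is symmetric. The function $h=-Q_\eta(u)R$ satisfies $\|h\|_W<1/2$ and
\begin{equation}\label{relaxed}
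Pu+G_\eta(u)+\Gamma_{\bnu}(u,\eta)h+\Gamma_{-\bnu}(u,\eta)\bar h=0 .
\end{equation}

\emph{Discretization in wavenumber.} Partition $\{1/K\le|\xi|\le K\}$ into finitely many intervals $J$ of length at most $1/(10K)$. Put
\[
z_J(t)=\int_J\hat h(\xi,t)\,d\xi,\qquad e_J(x)=\frac1{|J|}\int_Je^{i\xi x}d\xi,\qquad h^*=\sum_Jz_Je_J .
\]
Then $\sum_J|z_J|<1/2$, and $h^*\to h$ in $H^{s+1}$, uniformly in $t$, as $K\to\infty$. Lemma~\ref{stab} applies with constants independent of $K$. It gives a solution $u^*$ of Eq.~\eqref{relaxed} with $h^*$ in place of $h$, with $u^*(N)=u(N)$ and $u^*-u$ as small as we wish. Fix $K$ and $u^*$.

\emph{Slots.} Choose continuous weights $\pi_J(t)>2|z_J(t)|$ with sum $1$. For $p_0\ge4$ and $1\le p\le p_0$, let
\[
\beta_p=2\pi p/p_0,\qquad \pi_{Jp}=p_0^{-1}\big[\pi_J+2\operatorname{Re}(z_Je^{-i\beta_p})\big]>0 .
\]
These weights sum to $1$, and
\begin{equation}\label{moments}
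\sum_p\pi_{Jp}e^{i\beta_p}=z_J,\qquad \sum_p\pi_{Jp}e^{i\ell\beta_p}=0\quad(2\le|\ell|\le p_0-2).
\end{equation}
Divide $[N,N+1]$ into cycles of length $d$. Divide the cycle starting at $t_0$ into slots of length $\pi_{Jp}(t_0)d$. On the slot $(J,p)$, let $\kappa$ sweep $J$ and let $\beta=\beta_p$. Let $b=\eta$ except on a fraction $\epsilon'$ of each slot.

\emph{Averaging.} Consider a slot $\Sigma$ and a function $f=c(t)+f_1(x,t)$ with $f_1\in H^s$. For $\ell\ne0$,
\begin{equation}\label{slot}
\Big\|\int_\Sigma S(-t)\big[fe^{i\ell\Phi}\big]dt\Big\|_s\le C|\ell|^s|\Sigma|^{1/2}\Big(\int_\Sigma\big(|c|^2+\|f_1\|_s^2\big)dt\Big)^{1/2},
\end{equation}
where $C$ depends only on $s$ and the partition. For $f_1$ this is the Cauchy-Schwarz inequality. For $c$ it is Plancherel's theorem after the substitution $\xi=\ell\kappa(t)$.

Apply \eqref{slot} to the terms of $E=Pu^*+F(u^*,x,t)$ and sum over the slots. The harmonics $|\ell|\ge p_0-1$ contribute $o(1)$ to $[E]_{I_N}$ as $p_0\to\infty$, uniformly in $\epsilon'$ and $d$. Replacing $b$ by $\eta$ costs $O(\sqrt{\epsilon'})$. For $\ell=0$ this follows because $G_b(u^*)$ is bounded in $H^s$.

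For each remaining $\ell\neq0$, freeze the coefficient and $S(-t)$ at $t=t_0$. The error per slot is $o(|\Sigma|)$ as $d\to0$. This follows from \eqref{slot}, the uniform continuity of $u^*$, and the strong continuity of $S$. On the part $c$, freezing $S$ only changes a scalar factor by $O(d)$. A full cycle then contributes
\[
d\,S(-t_0)\Big[\Gamma_{\ell\bnu}(u^*(t_0),\eta)\sum_{J,p}\pi_{Jp}(t_0)e^{i\ell\beta_p}e_J(\ell x)\Big].
\]
By \eqref{moments}, the inner sum is $h^*$ for $\ell=1$, $\overline{h^*}$ for $\ell=-1$, and zero otherwise. These are Riemann sums for the last two terms of Eq.~\eqref{relaxed}, which appear in $Pu^*$ with the opposite sign. Incomplete cycles contribute $O(d)$. Hence $[E]_{I_N}$ is arbitrarily small if we choose $p_0$, $\epsilon'$ and $d$ in this order.

The bounds on $F$ required by Lemma~\ref{stab} do not depend on these three parameters. We obtain a solution $v$ of $Pv+F(v,x,t)=0$ on $[N,N+1]$, close to $u$, with $v(N)=u(N)$. For $N+1\le t\le N+2$ put
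\[
v=u+(N+2-t)\,S(t-N-1)\big[(v-u)(N+1)\big],
\]
and put $v=u$ afterwards. For $t>N+1$ we have $H_{N+1}=H_N$, so $R_v$ is close to $R$ in $H^s$ there. Thus (iii) persists.
\end{proof}

\section{Realization of the sweep by wave packets}\label{appC}

We now prove Proposition~\ref{step}. Fix $v,b,\beta,\kappa$ from Lemma~\ref{sweep}, with $|v-u|\le\delta/2$, and set $\kappa=0$ outside $I$. We work in the lifted setting and let $\lambda\to\infty$. Constants may depend on all previous choices, but not on $\lambda$ or $t$.

\subsection{The packets}

Number the slots, and let $\Lambda(t)=\Lambda_0^p$ on the $p$th slot, where $\Lambda_0$ is a large constant fixed below. This offset keeps packets from different slots out of resonance. Put
\begin{gather*}
X=x/\lambda,\qquad \tau=\lambda^{2/3},\qquad t_j=t-X/k_j,\qquad D_j=\partial_t+k_j\partial_X,\qquad b_j=b(t_j)\chi(t/\tau),\\
q_j=k_j\Lambda(t_j)+\tfrac13\kappa(t_j),\qquad \Theta_j=-k_j^2\Lambda(t_j)\,t_j-\tfrac13k_j\int_0^{t_j}\kappa ,\qquad
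\alpha=\chi(t/\lambda^2)\int_0^t\omega_0(\bb(X,t'))\,dt' .
\end{gather*}
Phases with index $j$ are needed only near the support of $b_j$. There $\partial_X\Theta_j=q_j$ and $D_j\Theta_j=0$. Define $\gamma_j$ and $\tilde\gamma_j$ by integration along the lines $t_j=\text{const}$:
\[
D_j\gamma_j=\omega_j(\bb)-\tfrac12q_j^2,\quad \gamma_j(0,t)=\alpha(0,t)+\tfrac13\beta(t);\qquad
D_j\tilde\gamma_j=-q_j\partial_X\gamma_j,\quad\tilde\gamma_j(0,t)=0 .
\]
The ansatz is
\begin{equation}\label{ansatz}
U=e^{i\alpha}v+w,\qquad w=\sum_{j=1}^3b_je^{i\varphi_j},\qquad
\varphi_j=\lambda k_jx-\tfrac12\lambda^2k_j^2t+\lambda\Theta_j+\gamma_j+\lambda^{-1}\tilde\gamma_j ,
\end{equation}
lifted by replacing $\lambda k_jx$ with $\theta_j$.

For fixed $X$, the integrand defining $\alpha$ is supported on a set of times of measure at most $6$. Therefore
\[
\alpha=O(1),\qquad\gamma_j=O(1+|t|),\qquad\tilde\gamma_j=O(1+t^2),
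\]
and $\alpha$ is supported in $|X|\le C\tau$, $|t|\le\lambda^2$. These bounds, and the remainder bounds for functions of $(X,t)$ below, also hold for any fixed number of $(X,t)$-derivatives inside each $I_m$. In particular, the lifted $U$ has uniformly bounded space derivatives. At each time, $w$ is supported on an $x$-set of measure $O(\lambda)$.

For a phase $\varphi$, write $\Omega[\varphi]=\varphi_t+\frac12\varphi_x^2$. Then
\begin{equation}\label{wkb}
P(ce^{i\varphi})=e^{i\varphi}\big(-\Omega[\varphi]\,c+\mathcal Tc\big),\qquad
\mathcal Tc=ic_t+i\varphi_xc_x+\tfrac i2\varphi_{xx}c+\tfrac12c_{xx}.
\end{equation}
For $|t|\le\tau$, the definitions give
\[
\Omega[\varphi_j]=D_j\gamma_j+\lambda^{-1}D_j\tilde\gamma_j+\tfrac12\big(q_j+\lambda^{-1}\partial_X\gamma_j+\lambda^{-2}\partial_X\tilde\gamma_j\big)^2=\omega_j+O(\tau^2/\lambda^2),
\]
and $\mathcal Tb_j=O(1/\tau)$. Both errors are $O(\lambda^{-2/3})$. Hence $Pw=-\sum_j\omega_jb_je^{i\varphi_j}$, up to an $H^s$ error $O(\lambda^{-1/6})=O(\tau^{-1/4})$.

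Next, $P(e^{i\alpha}v)=e^{i\alpha}[R_v-F(v)-\omega_0(\bb)v]$ up to two errors. The term $i\alpha_xv_x$ is $O(1/\lambda)$ in $H^s$ and occurs only for bounded $t$. The other terms are $O(\lambda^{-2})$ on an $x$-set of measure $O(\lambda\tau)$. They are thus $O(\lambda^{-7/6})$ in $H^s$, and they occur only for $|t|\le\lambda^2$.

Let $\varphi_\bn=\alpha+\sum_jn_j(\varphi_j-\alpha)$. Expanding $H(U)$ by Eq.~\eqref{Gamma}, we obtain
\begin{gather}
PU+H(U,t)=e^{i\alpha}R_v+E_0+\mathcal E(v),\qquad \|E_0(t)\|_s\le C(\tau+|t|)^{-1/4},\label{resid}\\
\mathcal E(z)=\sum_\bn\Gamma_\bn(z,\bb)e^{i\varphi_\bn}-e^{i\alpha}\big[F(z,x,t)+\omega_0(\bb)z\big]-\sum_j\omega_jb_je^{i\varphi_j}.\nonumber
\end{gather}
We claim that
\begin{equation}\label{claim}
\sup_m(1+|m|)^{1/5}[E_0+\mathcal E(v)]_{I_m}\to0\qquad(\lambda\to\infty).
\end{equation}
For $E_0$ this follows from Eq.~\eqref{resid}. We treat $\mathcal E(a)$ and $\mathcal E(v)-\mathcal E(a)$ in turn.

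\subsection{Harmonics generated on the background}

The terms $\bn=0,\be_j$ cancel at $z=a$, leaving
\begin{equation}\label{Ea}
\mathcal E(a)=\sum_{\bn\ne0,\be_1,\be_2,\be_3}\Gamma_\bn(a,\bb)e^{i\varphi_\bn}-\sum_{\ell\neq0}\Gamma_{\ell\bnu}(a,b(t))e^{i(\alpha+\ell\Phi)} .
\end{equation}
This vanishes for $|t|>\tau$. From Eq.~\eqref{ansatz},
\begin{equation}\label{Omega}
\Omega[\varphi_\bn]=\tfrac12\lambda^2\Delta_\bn+\lambda\sum_in_i(\bn\cdot\bk-k_i)q_i+O\big(|\bn|^2(1+|t|)\big).
\end{equation}
Since $S(-t)P=i\partial_tS(-t)$, Eq.~\eqref{wkb} gives the integration by parts bound
\begin{equation}\label{ibp}
[\Gamma e^{i\varphi}]_{I_m}\le\sup_{I_m}2\|(\Gamma/\Omega)e^{i\varphi}\|_s+\sup_{I_m}\|e^{i\varphi}\mathcal T(\Gamma/\Omega)\|_s,\qquad\Omega=\Omega[\varphi].
\end{equation}
On functions of $(X,t)$ the operator $\mathcal T$ loses no power of $\lambda$, because $\varphi_x\partial_x=O(|\bn|)\partial_X$. Powers of $|\bn|$ are absorbed by the rapid decay of $\Gamma_\bn$. By \eqref{dioph} there are three cases. In the first two, the terms with $|\bn|>\lambda^{1/5}$ are smaller than any power of $\lambda$ and can be discarded.

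\emph{Case 1: $\Delta_\bn\ne0$.} For $|\bn|\le\lambda^{1/5}$, Eqs.~\eqref{dioph} and \eqref{Omega} give $|\Omega|\ge c\lambda^2|\bn|^{-2}$, and the $(X,t)$-derivatives of $\Omega$ are $O(|\Omega|)$. By \eqref{ibp}, these terms contribute $O(\lambda^{-3/2})$ on each $I_m$. This suffices, since $|m|\le\tau+1$.

\emph{Case 2: $\bn=\be_j+\ell\bnu$ with $\ell\neq0$.} Let $i,i'$ be the other two indices. The term is supported where $b_ib_{i'}\ne0$, which is a bounded set of $(X,t)$. There
\[
\Omega=\lambda\ell\Big[\nu_ik_i(k_j-k_i)\big(\Lambda(t_i)-\Lambda(t_{i'})\big)+\tfrac13\sum_{l=i,i'}\nu_l(k_j-k_l)\kappa(t_l)\Big]+O(\ell^2),
\]
by Eq.~\eqref{res}. If $t_i$ and $t_{i'}$ lie in different slots, the bracket is bounded away from zero once $\Lambda_0$ is large. If they lie in the same slot, take any $\xi$ in its interval $J$. We have $\sum_l\nu_l(k_j-k_l)=3k_j$ and $\sum_l|\nu_l||k_j-k_l|\le18|k_j|$. The bracket thus differs from $k_j\xi$ by at most $6|k_j||J|\le\frac35|k_j\xi|$. In both situations $|\Omega|\ge c\lambda|\ell|$ for $|\bn|\le\lambda^{1/5}$. These terms contribute $O(\lambda^{-1/2})$, on a bounded set of times.

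\emph{Case 3: $\bn=\ell\bnu$ with $\ell\ne0$, together with the second sum in Eq.~\eqref{Ea}.} The term $\Gamma_{\ell\bnu}(a,\bb)$ is supported where $b_1b_2b_3\neq0$, so $t$ is bounded and $|x|\le C\lambda$. There $\Omega=-\lambda\ell\sum_i\nu_ik_iq_i+O(\ell^2)$.

The three numbers $\nu_ik_i^2$ are nonzero with sum zero, so no proper nonempty subsum vanishes. If the $t_i$ are not all in one slot, the highest power of $\Lambda_0$ in $\sum_i\nu_ik_i^2\Lambda(t_i)$ therefore has a nonzero coefficient. For large $\Lambda_0$, which we now fix, this gives $|\Omega|\ge c\lambda|\ell|-C\ell^2$. If the $t_i$ are all in one slot, Eq.~\eqref{res} gives
\[
\Omega=\ell\kappa'x+O(\ell^2),
\]
where $\kappa'\ne0$ is the slope on that slot. The same formula holds for $\Omega[\alpha+\ell\Phi]$.

Split each term with the cutoff $\chi(x/(M|\ell|))$, where $M$ is large. On the outer part, in all three situations, $|\Omega|\ge c|\ell x|$ and the $(x,t)$-derivatives of $\Omega$ are $O(|\Omega|)$. Also $\varphi_x=O(|\ell|)$. By \eqref{ibp}, the outer parts contribute $O(M^{-1/2})$, uniformly in $\lambda$.

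For the inner parts, note that $\sum_j\nu_j\Theta_j=0$, $\sum_j\nu_jq_j=\kappa(t)$ and $\sum_j\nu_j(\gamma_j-\alpha)=\beta(t)$ at $X=0$. Hence, for $t$ inside a slot,
\begin{equation}\label{limit}
b_j\to b(t),\qquad \varphi_{\ell\bnu}-\alpha\to\ell\Phi ,
\end{equation}
locally uniformly in $x$, with all $x$-derivatives. For other $t$, the $b_j$ vanish on any bounded $x$-set once $\lambda$ is large. By dominated convergence in $t$ and $\ell$, the difference of the inner parts of the two sums tends to zero in $L^1_tH^s$. Letting $\lambda\to\infty$ and then $M\to\infty$ finishes this case.

\subsection{Interaction with the localized part}

The difference $\mathcal E(v)-\mathcal E(a)$ is supported in a fixed bounded time interval. In the lifted variables, its $\bn$th term and the space derivatives of that term are bounded pointwise by $C(1+|\bn|)^{-4}$ times a finite sum of the functions $|\partial_x^p(v-a)|$. We may therefore pass to the limit term by term.

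The harmonics $\bn\in\Z\bnu$, together with the terms containing $F$ and $\omega_0$, tend to zero in $L^1_tH^s$. This follows from Eqs.~\eqref{F} and \eqref{limit} and dominated convergence.

Every other harmonic has the form $f_\lambda(x,t)e^{i\bn\cdot\theta}$ with $\bn\cdot\bk\neq0$. By the pointwise bounds, $f_\lambda(\cdot,t)$ stays in a fixed compact subset of $H^s(\R)$. On this harmonic, $S(t)$ acts as the free flow in $x$, followed by a translation by $\lambda(\bn\cdot\bk)t$ and a constant phase. The $H^s$ inner product of $S(-t)[f_\lambda(t)e^{i\bn\cdot\theta}]$ with the same expression at a time $t'\ne t$ therefore tends to zero. Integrating its modulus over $(t,t')\in I_m^2$ shows that $[f_\lambda e^{i\bn\cdot\theta}]_{I_m}\to0$. This proves \eqref{claim}.

\subsection{Regularity and completion of the step}

To obtain property (4), we refine the ansatz for $|t|\le N/100$. At these times $v=u$ and $H=G$. The functions $w$ and $\alpha$ are supported in the six intervals $X\in\pm k_jN\,[0.99,1.02]$, which are disjoint and do not contain $0$. Each carries a single wave $j$. On each, $u-a$ is smaller than any power of $\lambda$, because it is a Schwartz function.

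Consider one such interval. Modify $\Theta_j$ outside the support of $b_j$ to make it a smooth function of $t_j$, and keep $q_j=\partial_X\Theta_j$. We seek a profile $V(X,t,\zeta)$ that is $2\pi$-periodic in $\zeta=\lambda k_jx-\frac12\lambda^2k_j^2t+\lambda\Theta_j$. On such profiles
\[
P=\big(\tfrac12\lambda^2k_j^2+\lambda k_jq_j\big)(\partial_\zeta^2-i\partial_\zeta)+P_0+\lambda^{-1}P_1+\lambda^{-2}P_2,\qquad
P_0=i\partial_t+k_j\partial_X\partial_\zeta+\tfrac12q_j^2\partial_\zeta^2,
\]
where $P_1$ and $P_2$ are differential operators independent of $\lambda$. The operator $\partial_\zeta^2-i\partial_\zeta$ annihilates the modes $1$ and $e^{i\zeta}$ and is invertible on all the others.

Start from $V_0=ae^{i\alpha}+b_je^{i\gamma_j}e^{i\zeta}$. By the definitions of $\alpha$ and $\gamma_j$, the expression $P_0V_0+G(V_0)$ has no component in those two modes. It is therefore removed by a correction of order $\lambda^{-2}$. Inductively, suppose that the leading residual is $\lambda^{-p}E_p$ with $p\ge1$. Add
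\[
\lambda^{-p}(c_0+c_1e^{i\zeta})+\lambda^{-p-2}c_\perp(X,t,\zeta).
\]
Choose $c_0,c_1$, vanishing at $t=0$, so that $E_p+(P_0+DG(V_0))(c_0+c_1e^{i\zeta})$ has no component in the two modes. This is a real-linear system of transport equations with speeds $0$ and $k_j$ and smooth coefficients. Then choose $c_\perp$ to remove the other modes. The residual becomes $O(\lambda^{-p-1})$. All corrections are supported in the region swept between times $0$ and $t$ by the strip $N\le\pm t_j\le N+1$, because propagation with speeds $0$ and $k_j$ preserves that region. They thus stay in the given interval.

After finitely many steps, put $\tilde U=u+\sum(V-a)$, summed over the six intervals. Its residual is $O(\lambda^{-N-1})$ in the lifted space $H^s$, and $\tilde U=u$ on $\mathcal B_N$. The function $y_0=\tilde U(0)-U(0)$ is smooth and compactly supported, with $\|y_0\|_s=O(\lambda^{-1/2})$.

We now apply Lemma~\ref{correct} at order $N+1$ to Eq.~\eqref{resid}, with this $y_0$ and $f=e^{i\alpha}R_v$. For $|t|\ge N+1$ the packets lie in $|x|\ge c\lambda$. Also, $R_v(t)$ ranges over a compact subset of $H^s$ and vanishes for large $|t|$. By \eqref{Q},
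\[
Q_{\eta(t)}(U)f-e^{3i\alpha(0,t)}Q_{\eta(t)}(v)R_v\to0\quad\text{in }H^s,\ \text{uniformly in }t .
\]
Hence (iii) holds with a margin independent of $\lambda$. By \eqref{claim}, the lemma gives an approximant $u'=U+y'$ of order $N+1$ with $\sup_t\|y'\|_s\to0$.

Let $y=e^{i\alpha}(v-u)+y'$, and let $Z$ be the union of the supports of the $b_j$. On $\mathcal K$ we have $t_j=t+O(1/\lambda)$, so $Z\cap\mathcal K\subset\{N<|t|<N+1\}$ for large $\lambda$. Properties (1) and (2) are immediate. Property (3) follows from $\alpha_x=O(1/\lambda)$, $\alpha_t=\omega_0(\bb)+O(\lambda^{-2})$ and $|\omega_0(\bb)|\le C_0\max_jb_j^2$.

Finally, for $|t|\le N/100$, $u'$ is the exact solution with initial value $\tilde U(0)$. Lemma~\ref{stab} gives $\|u'-\tilde U\|_s=O(\lambda^{-N-1})$ there. Since $s=N+2$, restriction to $\theta_j=\lambda k_jx$ yields $|\partial_x^p(u'-\tilde U)|\le C\lambda^{p-N-1}$ for $p\le N$. On $\mathcal B_N$ we have $\tilde U=u$ and $\alpha=0$. This proves (4), and with it Proposition~\ref{step}. \hfill$\square$

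\section*{Data availability}
This work is analytical. No numerical data were generated or used.

\end{document}
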